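# A SHORT CONSTRUCTION OF STRONGLY EQUIVALENT NONISOMORPHIC TREES

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Hyttinen and Shelah on nonisomorphic trees of fixed height which are equivalent in long Ehrenfeucht-Fraïssé games. The trees are defined explicitly, and Fodor's lemma replaces the Black Box. The assumption $\lambda^{<\kappa}=\lambda$ turns out to be unnecessary.

## 1. Introduction

In [HT] Hyttinen and Tuuri measured the nonstructure of a theory by the length of the Ehrenfeucht-Fraïssé games that $\exists$ can win on its nonisomorphic models. For unsuperstable theories the test case is that of trees of fixed height, and it was treated by Hyttinen and Shelah in [HS1]. Their main theorem ([HS1] Conclusion 3.18) is the following. If $\lambda=\mu^+$, $\kappa\le\mu$ are regular and $\lambda^{<\kappa}=\lambda$, then there are $\lambda^+,\kappa+1$-trees $I_0$ and $I_1$ of cardinality at most $\lambda^\kappa$ such that
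$$I_0\not\cong I_1\quad\text{and}\quad I_0\equiv^\lambda_{\mu\times\kappa}I_1 .$$
They remark that a stronger black box gives $2^\lambda$ such trees. They also show that the length $\mu\times\kappa$ is optimal when $\lambda\in I[\lambda]$. In [HS2] they extend the existence theorem to arbitrary unsuperstable theories, assuming in addition $\kappa<\mu$ and $\mu^\kappa=\mu$. We do not reprove these last two results.

In [HS1] the top levels of the trees must be closed under a certain relation $R$, which is built from a partition of $\lambda$ into stationary sets. Shelah's Black Box lists the potential isomorphisms, and an analysis of the paths and cycles of $R$ shows that all of them can be killed. In [HS2] club guessing is used instead of the Black Box, and the trees are again obtained by closing under a relation.

In Chapter 3 we simply write the top levels down. Think of a sequence of ordinals as a sequence of pairs $(x,a)$. We code the entries $a$ into the tree, so that no isomorphism can change them. The top level of one tree consists of the sequences in which eventually $x<a$. The other tree has, in addition, the increasing sequences of pairs $(\delta,\delta)$ with $cf(\delta)=\mu$. Player $\exists$ can turn the additional sequences into sequences of the first kind by moving the ordinals $\delta$ down. By Fodor's lemma an isomorphism cannot. This proves the theorem without the assumption $\lambda^{<\kappa}=\lambda$, and the same argument gives $2^\lambda$ trees.

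Two ideas are taken from [HS1]. One is to alternate coordinates that $\exists$ moves with coordinates that she keeps ([HS1] Definition 3.2). The other is to swap ordinals of cofinality $\mu$ with smaller ordinals, at the cost of one exception for every $\mu$ moves ([HS1] Lemmas 3.7–3.10). Coding an ordinal by a well-founded tree is folklore. The new step is to use the coded coordinates to repeat the movable ones, and to let $\exists$ move a coordinate only as long as this repetition has lasted.

Chapter 4 is a supplement. There we show that our trees, like those of [HS1], can be taken to be full below the top level, and we deduce the result for the canonical unsuperstable theory.

## 2. Basic definitions

This chapter fixes the terminology and states the two classical results we use.

**2.1 Definition.** A *tree* is a partial order in which the predecessors of each node are well-ordered. Their order type is the *height* of the node. A *$\lambda^+,\kappa+1$-tree* is a tree such that

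(i) there is exactly one root;

(ii) each node has height $\le\kappa$ and at most $\lambda$ immediate successors;

(iii) distinct nodes of limit height have distinct sets of predecessors.

Notice that nodes of height $\kappa$ are allowed, as they are in the trees constructed in [HS1].

**2.2 Definition.** Let $\alpha$ be an ordinal. The game $G^\lambda_\alpha(\mathcal A,\mathcal B)$ has a move for each $\nu<\alpha$. In each move $\forall$ plays a sequence of fewer than $\lambda$ elements from one of the two models, and $\exists$ answers with a sequence of the same length from the other. She wins if after every move the pairs matched so far form a partial isomorphism. If she has a winning strategy, we write $\mathcal A\equiv^\lambda_\alpha\mathcal B$.

In [HS1] player $\forall$ must also pick an increasing sequence of elements of $\alpha$ as he plays. This can only shorten the play.

**2.3 Definition.** (i) Sets of sequences are ordered by the initial segment relation. An ordinal is *even* if it is $\beta+2n$, where $n<\omega$ and $\beta$ is zero or a limit. By $\mu\times\kappa$ we mean the ordinal product, i.e. $\kappa$ consecutive copies of $\mu$.

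(ii) To *attach* a tree $D$ at a node $x$ is to add a new copy of $D$ whose root is an immediate successor of $x$.

(iii) $D_\alpha$ is the tree of all finite strictly decreasing sequences of ordinals $<\alpha$, including the empty one.

The tree $D_\alpha$ has no infinite chain. Under the usual rank, $rk(x)=\sup\{rk(y)+1\mid y>x\}$, a nonempty sequence has its last entry as its rank, and the root has rank $\alpha$. So $D_\alpha\cong D_\beta$ only if $\alpha=\beta$.

**2.4 Theorem.** (See [Je].) *Let $\lambda$ be an infinite successor cardinal and let $A\subseteq\lambda$ be stationary.*

*(i) (Fodor) If $p(\delta)<\delta$ for all $\delta\in A$, then $p$ is constant on a stationary subset of $A$.*

*(ii) (Ulam) $A$ is the union of $\lambda$ disjoint stationary sets.*

Part (ii) is needed only to get $2^\lambda$ trees instead of two.

## 3. On nonstructure of trees with coded coordinates

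Throughout this chapter and the next, $\kappa\le\mu$ are infinite regular cardinals and $\lambda=\mu^+$. Let $S$ be the stationary set $\{\delta<\lambda\mid cf(\delta)=\mu\}$. The letters $A$ and $B$ denote subsets of $S$.

**3.1 Definition.** (i) A sequence $\eta\in{}^{\kappa}\lambda$ is *low* if $\eta(i)<\eta(i+1)$ for all large enough even $i<\kappa$.

(ii) A sequence $\eta\in{}^{\le\kappa}\lambda$ is *$A$-diagonal* if its entries at the even places form a strictly increasing sequence of elements of $A$, and $\eta(i+1)=\eta(i)$ whenever $i$ is even and $i+1<length(\eta)$.

(iii) We let
$$J_A={}^{<\kappa}\lambda\ \cup\ \{\eta\in{}^\kappa\lambda\mid \eta\text{ is low or }A\text{-diagonal}\}.$$
We get $I_A$ from $J_A$ by attaching $D_{\eta(i+1)}$ at each $\eta$ of length $i+2$, $i<\kappa$ even.

(iv) For $\gamma<\lambda$, $I_A(\gamma)$ consists of the sequences in $J_A\cap{}^{\le\kappa}\gamma$ and the trees attached at them.

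Clearly $I_A$ is a $\lambda^+,\kappa+1$-tree of cardinality $\lambda^\kappa$. Since $\kappa<\lambda$ and $\lambda$ is regular, every subset of $I_A$ of power $<\lambda$ is contained in $I_A(\gamma)$ for all large enough $\gamma<\lambda$. Notice that the top level of $I_\emptyset$ consists of the low sequences only.

We begin with the equivalence.

**3.2 Theorem.** *For all $A,B\subseteq S$, $I_A\equiv^\lambda_{\mu\times\kappa}I_B$.*

The proof needs one lemma, which turns permutations of ordinals into partial isomorphisms.

**3.3 Definition.** A permutation $\pi$ of an ordinal $\gamma<\lambda$ is *good* if the set
$$W(\pi)=\{\delta\in S\cap\gamma\mid\pi(\delta)\ge\delta\}$$
has power $<\kappa$.

**3.4 Lemma.** *To each good permutation $\pi$ of an ordinal $\gamma<\lambda$ we can assign an isomorphism $f^A_\pi$ from $I_A(\gamma)$ onto $I_\emptyset(\gamma)$, so that $\pi\subseteq\pi'$ implies $f^A_\pi\subseteq f^A_{\pi'}$.*

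**Proof.** For $\eta\in{}^{\le\kappa}\gamma$ let $f(\eta)$ be the sequence of the same length with
$$f(\eta)(i)=\begin{cases}\pi(\eta(i))&\text{if $i$ is even and $\eta\restriction i$ is $A$-diagonal,}\\ \eta(i)&\text{otherwise.}\end{cases}$$
So $f(\eta)(i)$ is the image of $\eta(i)$ under a permutation of $\gamma$ which depends only on $\eta\restriction i$. Hence $f$ commutes with restrictions, and each equation $f(\eta)=\xi$ has exactly one solution $\eta$, found by recursion on $i$. Thus $f$ is an automorphism of the tree ${}^{\le\kappa}\gamma$.

We show that $\eta\in J_A$ iff $f(\eta)\in J_\emptyset$. We may assume that $\eta$ has length $\kappa$.

(1) $\eta$ is $A$-diagonal. Then $\eta\in J_A$. The ordinals $\eta(i)$, $i$ even, are distinct elements of $S$, and fewer than $\kappa$ of them are in $W(\pi)$. Since $\kappa$ is regular, for all large enough even $i$ we have
$$f(\eta)(i)=\pi(\eta(i))<\eta(i)=\eta(i+1)=f(\eta)(i+1).$$
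So $f(\eta)$ is low, i.e. $f(\eta)\in J_\emptyset$.

(2) $\eta$ is not $A$-diagonal. Then for all large enough $i<\kappa$, $\eta\restriction i$ is not $A$-diagonal, and so $f(\eta)(i)=\eta(i)$. Hence $\eta$ is low iff $f(\eta)$ is low, as required.

Since $f$ does not change the entries at odd places, $\eta$ and $f(\eta)$ carry copies of the same $D_\alpha$, if they carry any. Let $f^A_\pi$ agree with $f$ on $J_A\cap{}^{\le\kappa}\gamma$ and act as the identity between these copies. The last claim is immediate from the definition of $f$. $\square$

**Proof of Theorem 3.2.** During the play $\exists$ builds a strictly increasing continuous sequence of ordinals $\gamma_\nu<\lambda$ and an increasing chain of permutations $\pi_\nu$ of $\gamma_\nu$, $\nu<\mu\times\kappa$. She starts with $\gamma_0=0$ and $\pi_0=\emptyset$, and takes unions at limits.

After $\forall$ has made his move number $\nu$, she picks a successor ordinal $\gamma_{\nu+1}$ between $\gamma_\nu+\mu$ and $\lambda$ such that his elements lie in $I_A(\gamma_{\nu+1})$ or in $I_B(\gamma_{\nu+1})$, according to the tree he chose. The open interval $(\gamma_\nu,\gamma_\nu+\mu)$ has power $\mu$ and is disjoint from $S$. So there is a one-one function
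$$h:S\cap(\gamma_\nu,\gamma_{\nu+1})\to(\gamma_\nu,\gamma_\nu+\mu),$$
and necessarily $h(\delta)<\delta$ for all $\delta$ in its domain. She extends $\pi_\nu$ to $\pi_{\nu+1}$ by swapping each such $\delta$ with $h(\delta)$ and fixing the other points of $[\gamma_\nu,\gamma_{\nu+1})$.

We check that every $\pi_\nu$ is good. By the construction, each element of $W(\pi_\nu)$ is $\gamma_\rho$ for some $\rho<\nu$. If $\gamma_\rho\in S$, then $\rho$ is a limit ordinal of cofinality $\mu$, and so $\rho=\mu\times\alpha$ for some $\alpha$. Choose $\beta<\kappa$ with $\nu<\mu\times\beta$. Then $|W(\pi_\nu)|\le|\beta|<\kappa$.

So by Lemma 3.4, $\exists$ can answer move $\nu$ according to the isomorphism
$$(f^B_{\pi_{\nu+1}})^{-1}\circ f^A_{\pi_{\nu+1}}:I_A(\gamma_{\nu+1})\to I_B(\gamma_{\nu+1}).$$
These isomorphisms extend each other, so she wins. $\square$

It remains to tell the trees apart.

**3.5 Lemma.** *If $A-B$ is stationary, then $I_A\not\cong I_B$.*

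**Proof.** Suppose that $g:I_A\to I_B$ is an isomorphism. A node of $I_A$ belongs to $J_A$ iff it has height $\kappa$ or there is an infinite chain above it, and likewise for $B$. So $g$ maps $J_A$ onto $J_B$, preserving lengths and commuting with restrictions. It also maps the tree attached at a node onto the tree attached at the image of that node. Since $D_\alpha$ determines $\alpha$,
$$g(\eta)(i+1)=\eta(i+1)\quad\text{for all }\eta\in J_A\text{ and even }i\text{ with }i+1<length(\eta).\tag{$*$}$$

We define $\eta\in{}^\kappa\lambda$ two entries at a time. Let $i<\kappa$ be even and assume that $\sigma=\eta\restriction i$ is defined. There is a permutation $p$ of $\lambda$ such that
$$g(\sigma^\frown(\delta))=g(\sigma)^\frown(p(\delta))\quad\text{for all }\delta<\lambda .$$
The elements of $A-B$ which exceed all entries of $\sigma$ form a stationary set. Since $p$ is one-one, Fodor's lemma gives a $\delta$ in this set with $p(\delta)\ge\delta$. Let $\eta(i)=\eta(i+1)=\delta$.

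Now $\eta$ is $A$-diagonal, so $\eta\in J_A$ and $\xi=g(\eta)\in J_B$. By the construction and $(*)$, for all even $i<\kappa$,
$$\xi(i)\ge\eta(i)=\eta(i+1)=\xi(i+1).$$
So $\xi$ is not low. It is not $B$-diagonal either, because $\xi(1)=\eta(1)\notin B$. This contradicts $\xi\in J_B$. $\square$

**3.6 Conclusion.** *Let $\kappa\le\mu$ be infinite regular cardinals and $\lambda=\mu^+$. There are $2^\lambda$ pairwise nonisomorphic $\lambda^+,\kappa+1$-trees of cardinality $\lambda^\kappa$ such that any two of them, $I$ and $I'$, satisfy*
$$I\equiv^\lambda_{\mu\times\kappa}I' .$$
*In particular, the trees have cardinality $\lambda$ when $\lambda^\kappa=\lambda$.*

**Proof.** By Theorem 3.2 and Lemma 3.5, $I_S$ and $I_\emptyset$ are two such trees. To get $2^\lambda$ of them, split $S$ into disjoint stationary sets $S_j$, $j<\lambda$, and take the trees $I_A$ with $A=\bigcup_{j\in X}S_j$, $X\subseteq\lambda$. If $A$ and $B$ are distinct sets of this form, then $A-B$ or $B-A$ is stationary. $\square$

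## 4. On nonstructure of full trees

In this chapter we fill out the trees $I_A$, so that they differ from each other only at the top level.

**4.1 Theorem.** *The trees $I$ in Conclusion 3.6 can be chosen so that ${}^{<\kappa}\lambda\subseteq I\subseteq{}^{\le\kappa}\lambda$ and every node of height $<\kappa$ lies below a node of height $\kappa$.*

**Proof.** Let $U={}^{\le\kappa}\lambda$. Let $V$ consist of ${}^{<\kappa}\lambda$ and the eventually zero sequences in ${}^\kappa\lambda$. We get $I^*_A$ from $I_A$ by attaching $\lambda$ copies of $U$ and one copy of $V$ at each node of height $<\kappa$.

In $I_A^*$ all heights are $\le\kappa$. Every node of height $<\kappa$ has exactly $\lambda$ immediate successors and lies below a node of height $\kappa$. A downward closed chain of limit length $<\kappa$ either stays in $J_A$ or ends in a copy of $U$ or $V$. In both cases it is the set of predecessors of exactly one node. So, by enumerating the immediate successors of each node in type $\lambda$, we can identify $I_A^*$ with a tree of the required form. Its cardinality is $\lambda^\kappa$.

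The isomorphisms $I_A(\gamma)\to I_B(\gamma)$ used by $\exists$ in the proof of Theorem 3.2 preserve heights. So they extend by the identity to the newly attached copies, and the same strategy shows that $I_A^*\equiv^\lambda_{\mu\times\kappa}I_B^*$.

Call a node *complete* if every chain above it has an upper bound. Among the nodes of height $<\kappa$, those in copies of $U$ are complete and those in copies of $V$ are not. So a node of height $<\kappa$ is in $I_A$ iff it has both a complete and an incomplete immediate successor. A node of height $\kappa$ is in $I_A$ iff all its predecessors are. Therefore $I_A^*\cong I_B^*$ implies $I_A\cong I_B$. $\square$

The canonical unsuperstable theory is $T_c=Th(({}^\omega\omega,E_n)_{n<\omega})$, where $\eta\,E_n\,\xi$ iff $\eta\restriction(n+1)=\xi\restriction(n+1)$. Its axioms say that the $E_n$ are equivalence relations, that $E_0$ has infinitely many classes, and that each $E_n$-class is the union of infinitely many $E_{n+1}$-classes.

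**4.2 Corollary.** *If $\mu$ is regular and $\lambda=\mu^+$, then $T_c$ has $2^\lambda$ pairwise nonisomorphic models of cardinality $\lambda^{\aleph_0}$, any two of which are $\equiv^\lambda_{\mu\times\omega}$-equivalent.*

**Proof.** Apply Theorem 4.1 with $\kappa=\omega$. The top level of each tree, with the relations $E_n$ defined as above, is a model of $T_c$ of cardinality $\lambda^{\aleph_0}$. The nodes of height $n+1$ correspond to the $E_n$-classes, so an isomorphism between two of these models induces an isomorphism between the trees. The maps used by $\exists$ are isomorphisms between downward closed subtrees, so on the top level they preserve every $E_n$. Hence her strategy also wins the game on the models. $\square$
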